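# Extensions of Lie algebras of currents and vector fields on arbitrary manifolds.

Claude

*Autonomous unpublished manuscript*

2020 Mathematics Subject Classification: 17B66, 17B56, 17B69.

**Abstract.** We classify the abelian extensions of the Lie algebra of infinitesimal automorphisms of a principal bundle by the space of 1-forms modulo exact forms. The base may be any compact manifold or any smooth affine variety of dimension at least two. The answer is governed by the Green–Schwarz relation between the characteristic classes of the bundle and of the base. For loop manifolds we construct sheaves of modules for such extensions. Our results remove the assumption of parallelizability from the theorem of Billig and Neeb.

## 0. Introduction.

On a circle, currents and vector fields together form the affine-Virasoro algebra, whose two central charges can be prescribed independently. Now let $P$ be a principal bundle over a manifold $X$ of higher dimension. The currents are the infinitesimal gauge transformations of $P$, and the natural space for their central extension is $\overline\Omega^1=\Omega^1/d\Omega^0$. Vector fields act on this space non-trivially. An analogue of the affine-Virasoro algebra is therefore an abelian extension by $\overline\Omega^1$ of the Lie algebra $\mathfrak a$ of all infinitesimal automorphisms of $P$. The purpose of this paper is to find all such extensions.

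Two cocycles on the vector fields on a torus appear in the work of Eswara Rao–Moody [6] and Larsson [10]. Billig and Neeb [2] computed the continuous cohomology $H^2(\mathrm{Vect}(X),\overline\Omega^p)$ for parallelizable compact manifolds. Neeb [13] considered non-trivial bundles and studied when the Kac–Moody cocycle extends to $\mathfrak a$. His description of the possible twists again assumes a trivial tangent bundle. As far as we know, two questions have remained open. What are the extensions when $X$ is not parallelizable? For exactly which bundles does the Kac–Moody cocycle extend?

We answer both. Let $N=\dim X\ge2$, and let $\mathfrak g$ be the Lie algebra of the structure group. Every extension has a *level*, which is an invariant symmetric form on $\mathfrak{gl}_N\oplus\mathfrak g$. A form occurs as a level if and only if its Chern–Weil class in $H^4(X)$ vanishes. The extensions of a given level form an affine space over $H^3(X)$. In particular, on a compact manifold the Kac–Moody cocycle extends if and only if $p_1(P)$ is a multiple of $p_1(X)$, which is the anomaly cancellation condition of Green and Schwarz [8]. For affine varieties we make no assumption on the cocycles, such as homogeneity or finite differential order.

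Section 6 builds on Billig's construction [1] of modules on loop manifolds. There a vector field acts partly through its Jacobian matrix, viewed as a $\widehat{\mathfrak{gl}}_N$-current. At level 1 these currents absorb the obstruction to gluing free fields, which is known from [12] and [7]. In our cocycles the $\mathfrak{gl}_N$-level may vary, and it similarly absorbs the obstruction carried by $P$. We then prove that every extension arises in this way.

Several ingredients are known. Our cocycles are pulled back from the Courant algebroids of Ševera [14] and Bressler [3]. The new point is that arbitrary Lie algebra extensions, which need not be local, produce nothing else. For smooth vector fields without currents, Theorem 4.1 below follows from Tsujishita [16] (see also [5]). For affine varieties, degree one was treated by Skryabin [15], and trivial coefficients by Hennion and Kapranov [9]. Our locality argument is in the spirit of [15], and our use of jets follows Gelfand–Fuks theory.

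The paper is organized as follows. Section 1 introduces the Lie algebra $\mathfrak a$, and Section 2 constructs cocycles on it. In Section 3 we prove a locality theorem, which we use in Section 4 to compute cohomology with values in differential forms. The classification is in Section 5. The last section treats sheaves of modules on loop manifolds.

## 1. A Lie algebra of infinitesimal automorphisms.

We treat two settings at once.

**(A)** $X$ is a smooth irreducible affine variety over $\mathbb C$. Functions and sections are regular. Cochains are arbitrary alternating multilinear maps.

**(S)** $X$ is a compact connected $C^\infty$-manifold. Functions are smooth and complex-valued, and the tangent bundle is complexified. All linear maps and cochains are continuous.

In both cases $N=\dim X\geq2$. We write $A$ for the algebra of functions, $T$ for the tangent bundle and $\Omega^q$ for the space of $q$-forms. Set $\overline\Omega^p=\Omega^p/d\Omega^{p-1}$. The de Rham cohomology $H^p(X)$ is finite-dimensional.

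Let $G$ be a connected complex reductive group, possibly trivial, with Lie algebra $\mathfrak g$. Let $P$ be a principal $G$-bundle on $X$, with Atiyah sequence
$$0\to \operatorname{ad}P\to\mathbb A\to T\to0 .$$
Our Lie algebra $\mathfrak a$ is the space of sections of $\mathbb A$. For trivial $P$ it is $\mathrm{Map}(X,\mathfrak g)\rtimes\mathrm{Vect}(X)$. We denote by $\bar a$ the vector field underlying $a\in\mathfrak a$. The operators $L_a$ and $\iota_a$ act on forms through $\bar a$, and $\delta$ is the Chevalley–Eilenberg differential.

The Leibniz rule gives
$$[u,hv]-[hu,v]=\bar u(h)v+\bar v(h)u,\qquad u,v\in\mathfrak a,\ h\in A. \tag{1.1}$$
The module $\Omega^1$ is projective and generated by finitely many differentials. Hence we can fix $h_i\in A$ and $\xi_i\in\mathfrak a$ with $\sum_i dh_i\otimes\bar\xi_i=\mathrm{Id}_T$. Define
$$S(v)=\sum_i\big(\bar\xi_i(h_i)v+\bar v(h_i)\xi_i\big). \tag{1.2}$$
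The operator $S-N$ is a projector, so $S$ is an automorphism of the bundle $\mathbb A$.

Let $Q$ be the fibre product of $P$ with the frame bundle of $T$. Its structure Lie algebra is
$$\mathfrak h=\mathfrak{gl}_N\oplus\mathfrak g .$$
Let $\mathfrak b$ be the Lie algebra of sections of the Atiyah bundle of $Q$. Vector fields lift canonically to frames, in coordinates by means of the Jacobian matrix. This gives a homomorphism $\mathfrak a\to\mathfrak b$, which is a differential operator of order one. We use it to restrict cochains from $\mathfrak b$ to $\mathfrak a$.

Let $\mathrm{Inv}(\mathfrak h)$ be the space of invariant symmetric bilinear forms on $\mathfrak h$. It is the direct sum of $\mathrm{Inv}(\mathfrak g)$, the lines spanned by $\mathrm{Tr}(MM')$ and $\mathrm{Tr}(M)\mathrm{Tr}(M')$, and the space of symmetrized products of $\mathrm{Tr}$ with characters of $\mathfrak g$.

## 2. A family of cocycles.

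Fix a connection on $Q$, that is, an $A$-linear lift $\eta\mapsto\eta^\nabla$ of vector fields to $\mathfrak b$. For $a\in\mathfrak b$ write $a=\bar a^\nabla+\mu_a$, where $\mu_a$ is a section of $\operatorname{ad}Q$. Put
$$\nabla_\eta\phi=[\eta^\nabla,\phi],\qquad F(\eta,\zeta)=[\eta^\nabla,\zeta^\nabla]-[\eta,\zeta]^\nabla .$$
The Lie derivative of the lift along $a$ is the $\operatorname{ad}Q$-valued 1-form
$$s_a=\iota_aF-\nabla\mu_a .$$
The definitions and the Jacobi identity give
$$\delta s=0,\qquad L_aF=\nabla s_a,\qquad\nabla F=0,\qquad \nabla^2\phi=[F,\phi],$$
$$[a,\mu_b]-[b,\mu_a]-\mu_{[a,b]}=[\mu_a,\mu_b]-F(\bar a,\bar b). \tag{2.1}$$

For $\kappa\in\mathrm{Inv}(\mathfrak h)$ set
$$\tau_\kappa(a,b)=\kappa(s_a\wedge s_b),\qquad\sigma_\kappa(a)=\kappa(s_a\wedge F),\qquad w_\kappa=\tfrac12\kappa(F\wedge F).$$
The class $\mathrm{cw}(\kappa)=[w_\kappa]\in H^4(X)$ is the Chern–Weil class of $\kappa$.

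**Lemma 2.1.** *We have $\delta\tau_\kappa=0$, $\ d\tau_\kappa=\delta\sigma_\kappa$ and $d\sigma_\kappa=\delta w_\kappa$.*

**Proof.** Up to a factor, $\tau_\kappa$ is the cup square of the cocycle $s$. Both $d\tau_\kappa(a,b)$ and $\delta\sigma_\kappa(a,b)$ equal $\kappa(s_b\wedge\nabla s_a)-\kappa(s_a\wedge\nabla s_b)$. Both $d\sigma_\kappa(a)$ and $L_aw_\kappa$ equal $\kappa(\nabla s_a\wedge F)$. ∎

For a form $H$, let $\iota H$ be the cochain $a\mapsto\iota_aH$. Cartan's formulas give
$$\delta(\iota H)(a,b)=\iota_b\iota_a\,dH-d\,\iota_b\iota_aH. \tag{2.2}$$

**Lemma 2.2.** *Let $1\le p<N$, and let $R$ be a differential operator from sections of a vector bundle to $\Omega^p$. If $d\circ R=0$, then the values of $R$ are exact.*

**Proof.** The principal symbol of $R$ is a cycle in degree $p$ of the Koszul complex $\mathrm{Sym}\,T\otimes\Lambda^\bullet T^*$, which is exact in degrees below $N$. So we can lower the order of $R$ by subtracting an operator of the form $d\circ R'$. Now use induction on the order. ∎

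**Proposition 2.3.** *(i) For $p\geq1$ and a closed $(p+2)$-form $H$, the formula $c_H(a,b)=\iota_b\iota_aH$ defines a 2-cocycle on $\mathfrak b$ with values in $\overline\Omega^p$.*

*(ii) Let $H$ be a 3-form with $dH=w_\kappa$. Then*
$$c_{\kappa,H}(a,b)=\kappa(\nabla\mu_a,\mu_b)+\kappa(\mu_a,\iota_bF)-\kappa(\mu_b,\iota_aF)+\iota_b\iota_aH \tag{2.3}$$
*defines a 2-cocycle on $\mathfrak b$ with values in $\overline\Omega^1$. It satisfies*
$$dc_{\kappa,H}=-\tau_\kappa-\delta\beta,\qquad\text{where }\ \beta(a)=\iota_aH+\kappa(\mu_a,F). \tag{2.4}$$

**Proof.** We first check (2.4). By (2.1) and (2.2),
$$\delta\beta(a,b)=-d\,\iota_b\iota_aH-\kappa(\iota_aF\wedge\iota_bF)+\kappa([\mu_a,\mu_b],F)+\kappa(\mu_b,\nabla s_a)-\kappa(\mu_a,\nabla s_b).$$
Substitute $\iota_aF=s_a+\nabla\mu_a$, and likewise for $b$, and use the identities
$$\kappa(\mu_b,\nabla s_a)=d\kappa(\mu_b,s_a)+\kappa(s_a\wedge\nabla\mu_b),$$
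$$\kappa(\mu_a,\nabla s_b)=d\kappa(\mu_a,s_b)-\kappa(\nabla\mu_a\wedge s_b),$$
$$d\kappa(\mu_a,\nabla\mu_b)=\kappa(\nabla\mu_a\wedge\nabla\mu_b)-\kappa([\mu_a,\mu_b],F).$$
We get
$$(\tau_\kappa+\delta\beta)(a,b)=d\big(-\iota_b\iota_aH+\kappa(\mu_b,s_a)-\kappa(\mu_a,s_b)-\kappa(\mu_a,\nabla\mu_b)\big).$$
The form in parentheses is $-c_{\kappa,H}(a,b)$, which proves (2.4).

We have $c_{\kappa,H}(a,b)+c_{\kappa,H}(b,a)=d\kappa(\mu_a,\mu_b)$, so the cochain is alternating modulo exact forms. By (2.4) and Lemma 2.1, the form $\delta c_{\kappa,H}(a,b,e)$ is closed. It depends on $a$ through a differential operator, so it is exact by Lemma 2.2. This proves (ii).

In (i) we may assume $p+2\le N$. Then $dc_H=-\delta(\iota H)$ by (2.2), and the same argument applies. ∎

## 3. Locality of cocycles.

In this section $(Y,\Sigma)$ is one of two pairs. Either $Y=X$ and $\Sigma\subset Y\times X$ is the diagonal, or $Y$ is a point and $\Sigma$ is empty. Let $I$ be the ideal of $\Sigma$.

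Let $\mathfrak A$ be the space of sections of the pull-back of $\mathbb A$ to $Y\times X$. Its elements are families of elements of $\mathfrak a$ parametrized by $Y$. With the bracket taken for each value of the parameter, it is a Lie algebra over $\mathcal O(Y)$. Set $\mathfrak A^r=I^r\mathfrak A$. The quotient $\mathfrak A/\mathfrak A^r$ is a finitely generated projective $\mathcal O(Y)$-module, so $\mathfrak A^r$ is a direct summand of $\mathfrak A$.

**Lemma 3.1.** *We have $\mathfrak A^{2r}\subset[\mathfrak A^r,\mathfrak A^r]$. In particular, $\mathfrak a$ is perfect.*

**Proof.** For $\varphi,\chi\in I^r$ and $v\in\mathfrak A$, formulas (1.1) and (1.2) give
$$\varphi\chi\,S(v)=\sum_i\big([\varphi\xi_i,h_i\chi v]-[h_i\varphi\xi_i,\chi v]\big). \tag{3.1}$$
Since $S$ is invertible, the claim follows. ∎

**Proposition 3.2.** *Let $E$ be the space of sections of a vector bundle on $Y$, regarded as a trivial module. Let $\psi$ be an $\mathcal O(Y)$-bilinear 2-cocycle on $\mathfrak A^2$ with values in $E$. Then there exist $m$ and an $\mathcal O(Y)$-linear map $\lambda:\mathfrak A\to E$ such that $\psi(u,v)=\lambda([u,v])$ for all $u,v\in\mathfrak A^m$.*

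**Proof.** Let $\mathcal K$ be the space of sections of $\mathbb A\boxtimes\mathbb A$ on $Y\times X\times X$. Let $I_1,I_2$ be the two pull-backs of $I$, and let $D$ be the ideal of the locus where the two points of $X$ coincide. For $f\in A$ denote its two pull-backs by $f',f''$. The differences $f'-f''$ generate $D$. Set $\mathcal K^r=I_1^rI_2^r\mathcal K$.

The cocycle $\psi$ extends to a linear map on $\mathcal K^2$, and the bracket extends to a linear map $\partial:\mathcal K\to\mathfrak A$. In setting (A) these are just maps on tensor products. In setting (S) we use the kernel theorem, and identities checked on decomposable elements extend by continuity.

An element $a\in\mathfrak A^2$ acts on $\mathcal K$ by $L_a=L'_a+L''_a$, the sum of its adjoint actions on the two factors. This operator preserves $\mathcal K^r$ and $D^j\mathcal K$, and it commutes with $\partial$. The cocycle identity reads $\psi(L_az)=\psi(a,\partial z)$. Put
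$$Z^r_j=\{z\in\mathcal K^r\cap D^j\mathcal K:\ \partial z=0\}.$$
Then
$$\psi(L_az)=0\qquad\text{for } a\in\mathfrak A^2,\ z\in Z^2_0. \tag{3.2}$$
We will show that $\psi(Z^r_0)=0$ for large $r$.

*Step 1: $\psi(Z^r_r)=0$ for large $r$.* By (1.1), $\partial$ vanishes on $D^2\mathcal K$. So $Z_2^2=\mathcal K^2\cap D^2\mathcal K$ is stable under multiplication by functions and under bundle automorphisms.

For $f,g\in A$ put $\Phi=(f'-f'')(g'-g'')$. The Leibniz rule gives the operator identity
$$L_{fga}-L_{fa}\circ g''-L_{ga}\circ f''+L_a\circ f''g''=L'_{\Phi a},$$
in which the actions on the second factor have cancelled. By (3.2), $\psi$ kills $L'_{\Phi a}Z^2_2$. For $\varphi\in I^2$ we have
$$\sum_i\big(L'_{\Phi h_i\varphi\xi_i}-L'_{\Phi\varphi\xi_i}\circ h_i'\big)=-\Phi\,\varphi\,(S\otimes1),$$
where $\varphi$ is pulled back to an element of $I_1^2$. Therefore $\psi$ kills $I_1^2D^2Z^2_2$, which contains $I_1^4I_2^2D^4\mathcal K$.

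It remains to see that $I_1^rI_2^r\cap D^r\subset I_1^4I_2^2D^4$ for large $r$. This is clear if $\Sigma$ is empty. Otherwise let $J$ be the ideal of the small diagonal in $X^3$, and put
$$\mathfrak p=I_1^4I_2^2D^4,\qquad\mathfrak q=I_1^4\cap I_2^2\cap D^4 .$$
At a point outside the small diagonal, at most one of $I_1,I_2,D$ is a proper ideal. In setting (A) it follows that $J^k\mathfrak q\subset\mathfrak p$ for some $k$. The Artin–Rees lemma then gives $J^r\cap\mathfrak q\subset\mathfrak p$ for large $r$.

In setting (S) the inclusion is a local statement about ideals generated by polynomials in coordinates. It follows from the polynomial case, because smooth germs are flat over analytic germs ([11], Chapter VI).

*Step 2: symbols.* An element of $D^j\mathcal K$ has a symbol, namely its class modulo $D^{j+1}\mathcal K$. This is a section of $\mathrm{Sym}^jT^*\otimes\mathbb A\otimes\mathbb A$ on $Y\times X$. For $j=1$ the map $\partial$ is obtained by applying to the symbol the bundle map
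$$\alpha\otimes u\otimes v\mapsto\alpha(\bar u)v+\alpha(\bar v)u,$$
which is surjective by (1.2). Let $W_1$ be its kernel, and let $W_j=\mathrm{Sym}^jT^*\otimes\mathbb A\otimes\mathbb A$ for $j\neq1$. We write $\Gamma(W_j)$ for sections on $Y\times X$.

The symbols of elements of $Z^r_j$ lie in $I^r\Gamma(W_j)$. Conversely, *every section in $I^{2r+1}\Gamma(W_j)$ is the symbol of an element of $Z^r_j$*. To see this, lift it to an element $z\in I_1^{r+1}I_2^rD^j\mathcal K$. If $j\geq1$, then $\partial z=0$ automatically. If $j=0$, then $\partial z\in\mathfrak A^{2r}$. By (3.1) this is the image under $\partial$ of an element of $\mathcal K^r\cap D\mathcal K$, which we subtract from $z$.

For $h\in A$ and $a\in\mathfrak a$, the operator $\Theta_{h,a}=L_{ha}-L_a\circ h$ is a bundle endomorphism of $W_j$, and it is linear over functions in $a$. We claim that *the images of these endomorphisms span $W_j$*.

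Let $V$ be a tangent space. Filter $\mathbb A$ by $\operatorname{ad}P$. The graded pieces of the fibre of $W_j$ are sums of submodules of the $\mathfrak{gl}(V)$-modules $\mathrm{Sym}^jV^*\otimes V^{\otimes\epsilon}$ with $\epsilon\le2$. On these, $\Theta_{h,a}$ is the action of $dh\otimes\bar a\in\mathfrak{gl}(V^*)$ minus its trace. So the claim can fail only if $\Lambda^NV^*$ occurs in one of these modules. Then $\mathrm{Sym}^jV^*$ would occur in $\Lambda^NV^*\otimes(V^*)^{\otimes\epsilon}$. This is impossible, since the Young diagrams occurring there have $N\geq2$ rows.

*Step 3: if $r\geq2$ and $\psi(Z^r_{j+1})=0$, then $\psi(Z_j^{2r+3})=0$.* Take $\sigma\in I^{2r+1}\Gamma(W_j)$ and $\varphi\in I^2$. Choose $z,\tilde z\in Z^r_j$ with symbols $\sigma$ and $h\sigma$. The element
$$L_{h\varphi a}z-L_{\varphi a}\tilde z\in Z^r_j$$
is killed by $\psi$, by (3.2), and its symbol is $\varphi\,\Theta_{h,a}\sigma$. By Step 2 such symbols span $I^{2r+3}\Gamma(W_j)$. Thus every element of $Z_j^{2r+3}$ is congruent modulo $Z^r_{j+1}$ to an element of the kernel of $\psi$. This proves the assertion.

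Descending induction on $j$ now gives $\psi(Z^r_0)=0$ for some $r$. By Lemma 3.1 we may define $\lambda$ on $\mathfrak A^{2r}$ by $\lambda(\partial z)=\psi(z)$, where $z\in\mathcal K^r$. In setting (S) it is continuous by the open mapping theorem, because $\mathcal K^r$ and $\mathfrak A^{2r}$ are defined by the vanishing of jets and hence are closed. Extend $\lambda$ to $\mathfrak A$ and take $m=r+1$. ∎

Taking $Y$ to be a point, we get the following.

**Corollary 3.3.** $H^2(\mathfrak a,\mathbb C)=0$.

## 4. Cohomology with values in differential forms.

**Theorem 4.1.** *Let $q\geq2$. Then $H^0(\mathfrak a,\Omega^q)=H^1(\mathfrak a,\Omega^q)=0$. If $q\geq3$, then $H^2(\mathfrak a,\Omega^q)=0$. The map $\kappa\mapsto[\tau_\kappa]$ is an isomorphism $\mathrm{Inv}(\mathfrak h)\to H^2(\mathfrak a,\Omega^2)$.*

**Proof.** Take $Y=X$ in Section 3, and let $A$ act on $\mathfrak A$ through the parameter. Cochains on $\mathfrak a$ with values in $\Omega^q$ are the same as $A$-multilinear cochains on $\mathfrak A$. Here $\mathfrak A$ carries the Lie algebroid bracket
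$$[f\otimes a,g\otimes b]=fg\otimes[a,b]+f\bar a(g)\otimes b-g\bar b(f)\otimes a .$$
The map $\mathfrak a\to\mathfrak b$ extends to an $A$-linear surjective homomorphism $\mathfrak A\to\mathfrak b$. Its kernel $\mathfrak N$ consists of the families $a_x$ such that $a_x$ vanishes at $x$ and $\bar a_x$ vanishes at $x$ to second order. It contains $\mathfrak A^2$ and acts trivially on $\Omega^q$. On $\mathfrak N$ the bracket agrees with that of Section 3, and each $\mathfrak A^r$ with $r\ge2$ is an ideal of $\mathfrak N$.

Since $\mathfrak b$ is a finitely generated projective $A$-module, there is a Hochschild–Serre spectral sequence converging to $H^*(\mathfrak a,\Omega^q)$, with
$$E_2^{i,k}=H^i_A(\mathfrak b,\mathcal H^k),\qquad\mathcal H^k=H^k_A(\mathfrak N,\Omega^q).$$
The subscript $A$ means that cochains are $A$-multilinear.

*Reduction to finite order.* Say that a cochain on $\mathfrak N$ has finite order if, for some $r$, it vanishes whenever an argument lies in $\mathfrak A^r$. By Lemma 3.1, a 1-cochain whose coboundary has finite order has finite order itself.

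By Proposition 3.2, every 2-cocycle on $\mathfrak N$ is cohomologous to a cocycle $\psi$ that vanishes on $\mathfrak A^m\times\mathfrak A^m$ for some $m$. For $a\in\mathfrak N$ and $u,v\in\mathfrak A^m$ we then have
$$\psi(a,[u,v])=\psi([a,u],v)+\psi(u,[a,v])=0 .$$
So $\psi$ has finite order, again by Lemma 3.1. Hence $\mathcal H^1$ and $\mathcal H^2$ can be computed with cochains of finite order.

The quotients $\mathfrak N/\mathfrak A^r$ are spaces of sections of bundles of Lie algebras. In formal coordinates and a formal trivialization of $P$, the fibres at every point are the same truncations of
$$\mathfrak n=\prod_{k\geq1}\mathfrak n_k,\qquad\mathfrak n_k=(\mathrm{Sym}^{k+1}V^*\otimes V)\oplus(\mathrm{Sym}^kV^*\otimes\mathfrak g).$$
Therefore the differentials, and the maps on cohomology between different truncations, are bundle maps of constant rank. It follows that a class in $\mathcal H^1$ or $\mathcal H^2$ is determined by its values at points. These values lie in the finite order cohomology $H^k(\mathfrak n,\Lambda^qV^*)$.

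*The rows $k=0$ and $k=1$.* The identity endomorphism of $T$ defines a central element of $\mathfrak b$. By Cartan's formula it acts by zero on $H^*_A(\mathfrak b,\mathcal H^k)$. Choose its sign so that it acts as the Euler vector field. On $\mathcal H^0=\Omega^q$ it is multiplication by $q$. Hence $E_2^{i,0}=0$.

Next, $[\mathfrak n_1,\mathfrak n_k]=\mathfrak n_{k+1}$. Indeed, $\mathrm{Sym}^{k+2}V^*\otimes V$ is the sum of two non-isomorphic irreducible $\mathfrak{gl}(V)$-modules, one of which consists of the fields of divergence zero. Both are reached, because
$$[x_1^2\partial_1,\,x_1^{k+1}\partial_2]=(k+1)x_1^{k+2}\partial_2,\qquad[x_1^2\partial_2,\,x_1^{k-1}x_2^2\partial_2]=2x_1^{k+1}x_2\partial_2 .$$
For the currents use $[x_1^2\partial_1,x_1^kg]=kx_1^{k+1}g$. Thus $H^1(\mathfrak n,\Lambda^qV^*)=\mathrm{Hom}(\mathfrak n_1,\Lambda^qV^*)$. The Euler field acts on it by $q-1\neq0$, so $E_2^{i,1}=0$.

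This proves the vanishing of $H^0$ and $H^1$. It also shows that $H^2(\mathfrak a,\Omega^q)$ embeds in the space of $\mathfrak b$-invariants of $\mathcal H^2$.

*The row $k=2$.* The value at a point of an invariant class is $\mathfrak h$-invariant. Since $\mathfrak h$ acts semisimply on cochains of finite order, this value is represented by an invariant cochain.

By the first fundamental theorem for $GL(V)$, invariant cochains with values in $\Lambda^qV^*$ are obtained as follows. One contracts the upper indices of the arguments with lower ones and antisymmetrizes the $q$ lower indices that remain. The lower indices of each argument are symmetric, so each argument supplies at most one of the remaining indices. Hence there are no invariant 1-cochains for $q\geq2$, and no invariant 2-cochains for $q\geq3$.

For $q=2$ both arguments lie in $\mathfrak n_1$, and each supplies one index. Regard $\mathfrak n_1$ as a subspace of $V^*\otimes\mathfrak h$ by taking the derivative of the lift to $\mathfrak b$.

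- For two vector fields there are two possible contractions, corresponding to $\mathrm{Tr}(MM')$ and $\mathrm{Tr}(M)\mathrm{Tr}(M')$.
- For a vector field and a current there is only the trace times a character of $\mathfrak g$.
- For two currents there is only an invariant symmetric form on $\mathfrak g$.

So every invariant 2-cochain has the form $\kappa(a\wedge b)$ with $\kappa\in\mathrm{Inv}(\mathfrak h)$. This is the value of $\tau_\kappa$, because on $\mathfrak N$ the form $s_a$ is minus the derivative of the lift of $a$.

The form $\kappa$ can be recovered from this cochain by evaluating it on the pairs
$$(x_1^2\partial_2,\,x_2^2\partial_1),\quad(x_1^2\partial_1,\,x_2^2\partial_2),\quad(x_1^2\partial_1,\,x_2g),\quad(x_1g,\,x_2g').$$
As there are no invariant 1-cochains, the classes $[\tau_{\kappa_i}]$, for a basis $\kappa_i$ of $\mathrm{Inv}(\mathfrak h)$, are linearly independent at every point.

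An invariant class in $\mathcal H^2$ is therefore equal to $\sum f_i[\tau_{\kappa_i}]$ with $f_i\in A$. Each $[\tau_{\kappa_i}]$ is $\mathfrak b$-invariant, being the restriction of a cocycle on $\mathfrak A$. So the $f_i$ are killed by all vector fields and are constant. ∎

## 5. Classification of extensions.

Let $c$ be a 2-cocycle on $\mathfrak a$ with values in $\overline\Omega^1$. Then $dc$ is a cocycle with values in $\Omega^2$. By Theorem 4.1,
$$dc=-\tau_\kappa-\delta\beta \tag{5.1}$$
for some $\beta\in C^1(\mathfrak a,\Omega^2)$ and a unique $\kappa\in\mathrm{Inv}(\mathfrak h)$. We call $\kappa$ the *level* of $c$. It depends only on the class of $c$.

**Theorem 5.1.** *Let $X$ be a compact connected manifold or a smooth irreducible affine variety, of dimension $N\geq2$.*

*(i) The sequence*
$$0\longrightarrow H^3(X)\longrightarrow H^2(\mathfrak a,\overline\Omega^1)\xrightarrow{\ \text{level}\ }\mathrm{Inv}(\mathfrak{gl}_N\oplus\mathfrak g)\xrightarrow{\ \mathrm{cw}\ }H^4(X)$$
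*is exact. Every class is represented by a cocycle $c_{\kappa,H}$ of the form (2.3). Two such cocycles are cohomologous if and only if they have the same $\kappa$ and their 3-forms differ by an exact form.*

*(ii) For $p\geq2$, the map $H\mapsto c_H$ induces an isomorphism $H^{p+2}(X)\cong H^2(\mathfrak a,\overline\Omega^p)$.*

**Proof.** If $\mathrm{cw}(\kappa)=0$, then $\kappa$ is a level by Proposition 2.3. Conversely, suppose that (5.1) holds. Applying $d$ and using Lemma 2.1, we get $\delta(\sigma_\kappa+d\beta)=0$. Since $H^1(\mathfrak a,\Omega^3)=0$, there is a 3-form $H$ with
$$\sigma_\kappa+d\beta=\delta H .$$
Applying $d$ again gives $\delta w_\kappa=\delta\,dH$. Since $H^0(\mathfrak a,\Omega^4)=0$, we conclude that $w_\kappa=dH$. So the levels are exactly the elements of the kernel of $\mathrm{cw}$.

Now let $p\geq1$, and let $c$ be a cocycle with values in $\overline\Omega^p$ such that $dc=-\delta\beta$ for some $\beta\in C^1(\mathfrak a,\Omega^{p+1})$. For $p=1$ this means that the level is zero. For $p\geq2$ it always holds, by Theorem 4.1. The preceding argument gives a closed $(p+2)$-form $H$ with $d\beta=\delta H$.

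The cochain $\beta_1=\beta-\iota H$ takes values in closed forms, and $d(c-c_H)=-\delta\beta_1$. Hence
$$\beta_1([a,b])=L_a\beta_1(b)-L_b\beta_1(a)+d(c-c_H)(a,b)$$
is exact. As $\mathfrak a$ is perfect, all values of $\beta_1$ are exact. Write $\beta_1=d\gamma$ with $\gamma\in C^1(\mathfrak a,\overline\Omega^p)$. In setting (S), Hodge theory provides a continuous $\gamma$.

The cocycle $c-c_H+\delta\gamma$ is killed by $d$. So it takes values in the finite-dimensional trivial submodule $H^p(X)\subset\overline\Omega^p$. It is a coboundary by Corollary 3.3. Thus $c$ is cohomologous to $c_H$.

If $H=dB$, then $c_H=\delta(\iota B)$ by (2.2). Conversely, let $c_H=\delta\gamma$. Then $\delta(\iota H+d\gamma)=0$, so by Theorem 4.1 we have $\iota H+d\gamma=\delta B$ for some $B\in\Omega^{p+1}$. Applying $d$ gives $\delta H=\delta\,dB$, whence $H=dB$.

This proves (ii) and the exactness in (i). The remaining claims follow from $c_{\kappa,H}+c_{H'}=c_{\kappa,H+H'}$. ∎

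The forms $\mathrm{Tr}(MM')$ and $\mathrm{Tr}(M)\mathrm{Tr}(M')$ have as Chern–Weil classes non-zero multiples of $\mathrm{ch}_2(T)$ and $c_1(T)^2$. In setting (S) these two classes are $p_1(X)$ and $0$. Let $\Pi(X)\subset H^4(X)$ be their span. Taking $G$ to be trivial, we obtain the answer to the first question.

**Corollary 5.2.** *We have*
$$\dim H^2(\mathrm{Vect}(X),\overline\Omega^1)=b_3(X)+2-\dim\Pi(X).$$
*For a compact manifold this equals $b_3(X)+2$ if the rational class $p_1(X)$ vanishes, and $b_3(X)+1$ otherwise.*

The same dimensions hold for real vector fields and real forms, since cohomology commutes with complexification. For Laurent polynomial vector fields on $(\mathbb C^*)^N$ the dimension is $\binom N3+2$.

Now let $\mathfrak g$ be simple, with a non-zero invariant form $(\cdot|\cdot)$. Let $p_1(P)\in H^4(X)$ be the corresponding Chern–Weil class. Take the connection on $Q$ to be a product of connections on $T$ and $P$. The Kac–Moody cocycle on the sections of $\operatorname{ad}P$ is $\overline{(\nabla\phi|\phi')}$.

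**Corollary 5.3.** *The class of the Kac–Moody cocycle is the restriction of a class in $H^2(\mathfrak a,\overline\Omega^1)$ if and only if $p_1(P)\in\Pi(X)$.*

**Proof.** The restriction of $c_{\kappa,H}$ is $\overline{\kappa(\nabla\phi,\phi')}$. By Theorem 5.1 it suffices to check that the Kac–Moody cocycle is not a coboundary.

Choose a point $x$, a section $\phi$ with $(\phi|\phi)\neq0$ at $x$, and functions $f,g$ that vanish at $x$ and have independent differentials there. The sections $f\phi$ and $g\phi$ commute, so every coboundary vanishes on this pair. But $d(\nabla(f\phi)|g\phi)$ equals $(\phi|\phi)\,dg\wedge df\neq0$ at $x$. ∎

For example, on $S^4$ the Kac–Moody cocycle does not extend for any bundle of non-zero instanton number. On the smooth manifold $\mathbb{CP}^2$ it extends for every bundle, in exactly one way up to a multiple of the cocycle of level $\mathrm{Tr}(M)\mathrm{Tr}(M')$.

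## 6. Sheaves of modules on loop manifolds.

In this section $X$ may have any dimension $N\geq1$, and $\widehat X=\mathbb C^*\times X$. Functions on $\widehat X$ are Laurent polynomials in $t$ with coefficients in functions on $X$. In setting (A) we use sheaves in the analytic topology of $X$.

Pull $P$ back to $\widehat X$. Let $Q$ now be the fibre product of $P$ with the frame bundle of $\mathcal O\oplus T$. The vector field $t\partial_t$ identifies the pull-back of $Q$ with the bundle of Section 1 for $\widehat X$. So $\mathfrak h=\mathfrak{gl}_{N+1}\oplus\mathfrak g$.

Choose a connection on $Q$, a form $\kappa\in\mathrm{Inv}(\mathfrak h)$ and a 3-form $H$ on $X$ with $dH=w_\kappa$. Let $\widehat{\mathfrak a}$ be the extension of the Lie algebra of infinitesimal automorphisms over $\widehat X$ defined by $c_{\kappa,H}$. Every level allowed by Theorem 5.1 for $\widehat X$ occurs in this way. We do not treat here the further twists by 3-forms $t^{-1}dt\wedge B$.

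Fix $\ell\in\mathbb C^*$. Let $W$ be the universal vertex algebra generated by a Virasoro field of rank $0$ and by $\mathfrak h$-currents of level $\ell\kappa$ that are primary of weight one. Let $V_{\rm Hei}$ be the Heisenberg vertex algebra on $2N$ generators $u_p,v_p$. Let $V_{\mathfrak{gl}_N}$ be the universal affine vertex algebra at level 1, with generators $E_{pq}$.

**Theorem 6.1.** *There is a sheaf of vertex algebras $\mathcal V$ on $X$, locally isomorphic to $V_{\rm Hei}\otimes V_{\mathfrak{gl}_N}\otimes W\otimes\mathcal O_X$, which is a sheaf of $\widehat{\mathfrak a}$-modules. The element $t^{-1}dt$ acts by $\ell$. The element $-t\partial_t$ acts as the grading operator, with eigenvalues $0,1,2,\dots$*

**Proof.** We first recall the untwisted construction. By [1], Theorems 2.5 and 4.1, there is a sheaf of vertex algebras with local form $V_{\rm Hei}\otimes V_{\mathfrak{gl}_N}\otimes V_{\rm Vir}\otimes\mathcal O_X$, where $V_{\rm Vir}$ has rank $0$. As stated there, the construction applies to analytic and smooth manifolds. This sheaf carries an action of $\overline\Omega^1_{\widehat X}\rtimes\mathrm{Vect}(\widehat X)$. The generating series $\sum_jt^j\,y\,z^{-j-1}$ acts as the field of the state given in the following table, where $\omega$ is the Virasoro element and repeated indices are summed.

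| $y$ | state |
|---|---|
| $f\,dt$ | $\ell f$ |
| $f\,dx_a$ | $\ell\,u_a(-1)f$ |
| $f\partial_a$ | $d_a(f)=v_a(-1)f+E_{pa}(-1)\partial_pf$ |
| $-f\partial_t$ | $d_0(f)=\omega_{(-1)}f+u_k(-1)E_{sk}(-1)\partial_sf-u_p(-2)\partial_pf$ |

The gluing maps act identically on $V_{\rm Vir}$, so we may replace this factor by $W$. Call the resulting sheaf $\mathcal V^\circ$. To $f\otimes m$, where $m\in\mathfrak h$, assign the state $m(-1)f$. With $D$ now denoting the translation operator, the non-zero products with $n\geq0$ that involve the new states are given by
$$(m(-1)f)_{(0)}m'(-1)g=[m,m'](-1)fg+\ell\kappa(m,m')\,u_p(-1)g\,\partial_pf,$$
$$(m(-1)f)_{(1)}m'(-1)g=\ell\kappa(m,m')fg,\qquad d_a(f)_{(0)}m(-1)g=m(-1)f\partial_ag,$$
$$d_0(f)_{(0)}m(-1)g=D(m(-1)fg),\qquad d_0(f)_{(1)}m(-1)g=m(-1)fg .$$
These are computed in [1] for a simple Lie algebra, using only the defining relations of $W$. They show that $\mathcal V^\circ$ carries a representation $\rho$ of the sheaf
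$$\mathcal G=\big(\mathrm{Map}(\widehat X,\mathfrak h)\oplus\overline\Omega^1_{\widehat X}\big)\rtimes\mathrm{Vect}(\widehat X),$$
with Kac–Moody cocycle defined by $\kappa$.

We now twist this pair. On $X$, the sheaf $\mathcal C=\mathfrak b\oplus\Omega^1$ with bracket and pairing
$$[a+\alpha,b+\alpha']=[a,b]+L_a\alpha'-\iota_bd\alpha+c_{\kappa,H}(a,b),$$
$$\langle a+\alpha,b+\alpha'\rangle=\kappa(\mu_a,\mu_b)+\iota_b\alpha+\iota_a\alpha'$$
is a Courant extension of $\mathfrak b$ ([14], [3], [4]). We use two facts from [3]. First, over a ball any two Courant extensions of $\mathfrak b$ with the same $\kappa$ are isomorphic. Second, the automorphisms that act identically on $\mathfrak b$ are the maps $a\mapsto a+\iota_aB$, where $B$ is a closed 2-form.

Thus $\mathcal C$ is glued from copies of the standard extension $\mathcal C_0$, which has trivial bundle, trivial connection and $H=0$. The transition automorphisms $\theta_{ij}$ cover gauge transformations. Extend them to $\widehat X$ linearly over $\mathbb C[t,t^{-1}]$, fixing $\partial_t$ and $dt$, and factor out the exact forms. They become automorphisms of $\mathcal G$. The Lie algebra $\widehat{\mathfrak a}$ maps to the sections of the sheaf glued from $\mathcal G$ by these automorphisms. It remains to lift the $\theta_{ij}$ compatibly to $\mathcal V^\circ$.

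Near any point, a gauge transformation is a product of exponentials and a closed 2-form is exact. Hence $\theta_{ij}$ is locally a product of automorphisms $\exp(\operatorname{ad}\xi)$, where $\xi\in\mathrm{Map}(U,\mathfrak h)\oplus\Omega^1_U$ does not depend on $t$.

The operator $\rho(\xi)$ is the zero mode of a state of weight one, so it is a derivation. It does not involve the operators $v_p(0)$. In a chart it therefore acts on each graded component by a finite matrix of functions. So $\exp\rho(\xi)$ is a well-defined automorphism of $\mathcal V^\circ$, and it implements $\exp(\operatorname{ad}\xi)$. This gives local lifts of $\theta_{ij}$.

Suppose that a product of such exponentials induces the identity on $\mathcal C_0$. Then it commutes with $\rho(\mathcal G)$ and fixes the vacuum. Hence it fixes the states $f$, $v_a(-1)\mathbf 1$, $m(-1)\mathbf 1$ and $\omega$. It also fixes $E_{pq}(-1)\mathbf 1$, which is killed by every $\rho(\xi)$. These states generate the vertex algebra, so the product is the identity.

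It follows that the local lifts agree on overlaps and satisfy the cocycle condition. They glue $\mathcal V^\circ$ to the required sheaf $\mathcal V$. The elements $t^{-1}dt$ and $-t\partial_t$ are fixed by all $\theta_{ij}$, and by the table they act as $\ell$ and $\omega_{(1)}$. ∎
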